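\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\let\le\leqslant
\let\ge\geqslant

\title[Long rainbow paths in holes]{Long rainbow paths in holes\\ of graphs with large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take a properly colored graph with small clique number and very large chromatic number. It is known to contain a long hole, and also a long induced path whose vertices have distinct colors. Can the path be found inside the hole? We show that it can: for all $\kappa$ and $s$, every properly colored graph with clique number at most $\kappa$ and sufficiently large chromatic number has a hole in which some $s$ consecutive vertices have distinct colors. This answers a question of Scott and Seymour (2017).

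The proof resembles a colored version of the dichotomy between long induced paths and complete bipartite subgraphs, in which the degree of a vertex is replaced by the number of colors in its neighborhood.
\end{abstract}

\maketitle

\section{Introduction}

Two theorems on the induced subgraphs forced by a large chromatic number lie behind this paper. The first one is about \emph{holes}, that is, induced cycles on at least four vertices. It was conjectured by Gy\'arf\'as \cite{Gya87} and proved by Chudnovsky, Scott, and Seymour.

\begin{theorem}[\cite{CSS17}]\label{th:holes}
For all $\kappa,s\in\N$ there is $c\in\N$ such that every graph $G$ with $\omega(G)\le\kappa$ and $\chi(G)>c$ has a hole on at least $s$ vertices.
\end{theorem}

The second one is about \emph{colored graphs}, by which we mean graphs given with a proper vertex coloring. There is no restriction on the number of colors. A set of vertices, or a subgraph, is \emph{rainbow} if its vertices have pairwise distinct colors.

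\begin{theorem}[\cite{SS17}]\label{th:paths}
For all $\kappa,s\in\N$ there is $c\in\N$ such that every colored graph $G$ with $\omega(G)\le\kappa$ and $\chi(G)>c$ has a rainbow induced path on $s$ vertices.
\end{theorem}

The obvious common generalization, with a long rainbow hole as its outcome, is false: there need not be any rainbow cycle (see Section~\ref{sec:examples}). Scott and Seymour asked in \cite{SS17} whether the following weaker statement holds.

\begin{question}[\cite{SS17}]\label{q:main}
Fix $\kappa$ and $s$. Does every colored graph with clique number at most $\kappa$ and sufficiently large chromatic number have a hole in which some $s$ consecutive vertices form a rainbow set?
\end{question}

Both theorems have been developed further, but separately. The hole in Theorem~\ref{th:holes} can be chosen to be odd \cite{CSSS20}, and even to have any prescribed length modulo a fixed integer \cite{SS19}. These results give no control on the colors. Theorem~\ref{th:paths} extends a result of Gy\'arf\'as and S\'ark\"ozy \cite{GS16} on graphs of girth at least five. Better bounds on the rainbow path are known when some complete bipartite subgraph $K_{2,r}$ is excluded \cite{BCFM25}, and Aravind, Gupta, and Mathew \cite{AGM26} recently improved the bound for triangle-free graphs. These results do not place the path in a hole. The difficulty is that the neighborhood of the interior of an induced path may separate its two ends. To our knowledge Question~\ref{q:main} was open even for triangle-free graphs. We answer it for every clique number.

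\begin{theorem}\label{th:main}
For all $\kappa,s\in\N$ there is $c\in\N$ such that every colored graph $G$ with $\omega(G)\le\kappa$ and $\chi(G)>c$ has a hole in which some $s$ consecutive vertices have pairwise distinct colors.
\end{theorem}

Theorem~\ref{th:main} implies Theorems~\ref{th:holes} and~\ref{th:paths}, and its proof uses neither of them. The color classes do not actually have to be stable sets.

\begin{corollary}\label{cor:parts}
For all $\kappa,s,r\in\N$ there is $c\in\N$ with the following property. Let $G$ be a graph with $\omega(G)\le\kappa$ and $\chi(G)>c$, and partition $V(G)$ into sets that each induce an $r$-colorable graph. Then some hole of $G$ has $s$ consecutive vertices in $s$ different parts.
\end{corollary}

\subsection*{Induced paths and bicliques}
Galvin, Rival, and Sands \cite{GRS82} proved that a graph with a very long path contains a long induced path or a large complete bipartite subgraph. This dichotomy is also treated by Duron, Esperet, and Raymond \cite{DER24}. They consider a family of short induced paths and record the \emph{positions} of the ends of the edges that prevent these paths from being joined into a longer one. There are few positions, so Ramsey's theorem makes the record constant. Then either the paths can be joined, or the obstructing edges form a biclique or a half-graph.

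Our proof resembles this argument, with density measured in colors rather than in vertices. If the edges can be oriented so that each out-neighborhood has few colors, then we find rainbow paths with no large biclique, and they lead to the desired hole (Section~\ref{sec:sparse}). Otherwise we find a rainbow induced path with one end attached to a set of large chromatic number, and we try to close it into a hole. Every attempt must be stopped by a chord. Recording where the chords land produces a vertex whose neighbors dominate a set of large chromatic number, with many colors available to each dominated vertex (Section~\ref{sec:chords}). Finally we nest many such structures and record how they are joined. Either short paths between them can be assembled into a rainbow hole, or they form a half-graph, and the half-graph also gives the hole we want (Sections~\ref{sec:multi}--\ref{sec:end}).

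Several ingredients are borrowed. Lemmas~\ref{lem:union} and~\ref{lem:stem} develop the grading argument of Scott and Seymour \cite{SS17}, who already connected rainbow paths with \cite{GRS82}, and they produce a rainbow version of the path argument of Gy\'arf\'as \cite{Gya87}. Sections~\ref{sec:multi}--\ref{sec:end} adapt the multicovers, ticks and cables of Chudnovsky, Scott, and Seymour \cite{CSS17}. What is new is the treatment of the sparse case and the construction of covers with many colors, which allows these tools to respect a coloring.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the notation and lists the results we rely on. Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}. In Section~\ref{sec:examples} we deduce Corollary~\ref{cor:parts} and give two examples that limit possible strengthenings. Section~\ref{sec:open} contains two questions.

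\section{Preliminaries}\label{sec:prelim}

Graphs are simple and colors are integers. The \emph{order} of a path is its number of vertices, and its \emph{interior} is the set of its vertices other than its ends. We write $N(v)$ for the neighborhood of $v$, and $N[X]$ for the set of vertices that are in $X$ or have a neighbor in $X$. We abbreviate $\chi(G[X])$ and $\omega(G[X])$ to $\chi(X)$ and $\omega(X)$. A set is \emph{connected} if it is non-empty and induces a connected graph. Two sets are \emph{complete} (resp.\ \emph{anticomplete}) to each other if they are disjoint and all (resp.\ none) of the possible edges between them are present. The colors that a vertex $v$ \emph{sees in} a set $Y$ are the colors of the vertices of $N(v)\cap Y$.

Besides Ramsey's theorem for pairs, we need the following two results. The first is used only qualitatively, and only for graphs of bounded degree.

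\begin{theorem}[\cite{GRS82,DER24}]\label{th:grs}
For all $t,\ell\in\N$ there is $n\in\N$ such that every graph with a path of order $n$ and no $K_{t,t}$ subgraph has an induced path of order $\ell$.
\end{theorem}

\begin{theorem}[\cite{Gal68,Roy67}]\label{th:gr}
Every orientation of a graph $G$ has a directed path of order $\chi(G)$.
\end{theorem}

Most of our holes are obtained as follows.

\begin{observation}\label{obs:close}
Let $Q$ be an induced path of order at least $3$. Let $D$ be a connected set that is disjoint from $Q$, is anticomplete to the interior of $Q$, and contains a neighbor of each end of $Q$. Then $Q$ is contained in a hole.
\end{observation}

\begin{proof}
Add to $Q$ a shortest path that joins its ends and has its interior in $D$.
\end{proof}

To avoid a long hierarchy of constants, we work in an ultraproduct (see \cite{Gol98} for background). Let $(G_n)_{n\in\N}$ be a sequence of finite colored graphs and fix a non-principal ultrafilter on $\N$. The vertices of the ultraproduct $G$ are the sequences $(v_n)$ with $v_n\in V(G_n)$, where sequences that agree for almost all $n$ are identified. Adjacency and colors are defined coordinatewise. In the same way, sequences of sets, paths, functions or indexed families define the \emph{internal} sets, paths, functions and families of $G$.

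By \L o\'s's theorem, results on finite graphs apply to internal objects. For instance, an internal set $X$ has a chromatic number $\chi(X)$ in the ultrapower of $\N$. We call such a number \emph{finite} if it belongs to $\N$, and \emph{infinite} otherwise. All objects considered in $G$ will be internal, and notions such as connectedness are meant in the internal sense. We use two standard facts.

\begin{observation}\label{obs:ultra}\mbox{}
\begin{enumerate}
\item\label{it:bound} If an internal family of numbers, indexed by a set of vertices or by the colors of a set of vertices, has only finite members, then these have a common finite upper bound.
\item\label{it:spill} If an internal property of a number $t$ holds for every finite $t$, then it holds for some infinite $t$.
\end{enumerate}
\end{observation}

\begin{proof}
In \eqref{it:bound}, the family is empty or has a maximum. In \eqref{it:spill}, if the property fails somewhere, then there is a least $t_0$ where it fails. This number is infinite, and we take $t=t_0-1$.
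\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{th:main}}{Proof of the main theorem}}\label{sec:proof}

We may assume that $s\ge3$. Call a hole \emph{good} if some $s$ of its consecutive vertices form a rainbow set. Suppose that the theorem fails for $s$, and let $\kappa$ be the least clique bound for which it does. Then $\kappa\ge2$, and there is $\tau\in\N$ such that every colored graph with no good hole and clique number less than $\kappa$ is $\tau$-colorable.

For each $n\in\N$, take a colored graph $G_n$ with no good hole such that $\omega(G_n)\le\kappa$ and $\chi(G_n)\ge n$. Let $G$ be the ultraproduct of these graphs and let $\varphi$ be its coloring. Then $G$ has no good hole and $\omega(G)\le\kappa$.

We say that a set $X\subseteq V(G)$ is \emph{small} if $\chi(X)$ is finite, and \emph{large} otherwise. The following facts will be used without further comment. The set $V(G)$ is large. Color classes are small, and so are neighborhoods, because $\chi(N(v))\le\tau$. A union of finitely many small sets is small. Every large set contains a clique on $\kappa$ vertices and has a large connected component.

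A \emph{cover} is a triple $(B,Y,C)$ of pairwise disjoint sets such that
\begin{itemize}
\item $B$ is connected and anticomplete to $C$,
\item every vertex of $Y$ has a neighbor in $B$,
\item every vertex of $C$ has a neighbor in $Y$, and
\item $C$ is large.
\end{itemize}
A set \emph{contains} the cover if it contains $B\cup Y\cup C$.

\begin{lemma}\label{lem:cover}
Every large set contains a cover.
\end{lemma}

\begin{proof}
Take a large component of the set, and let $L_0,L_1,\dots$ be the layers of a breadth-first search in this component. Its chromatic number is at most $2\max_k\chi(L_k)$, so some $L_k$ is large. As $L_0$ and $L_1$ are small, $k\ge2$. Then $(L_0\cup\dots\cup L_{k-2},L_{k-1},L_k)$ is a cover.
\end{proof}

\subsection{Sparse sets}\label{sec:sparse}

For $d\in\N$, we say that a set $X$ is \emph{$d$-sparse} if there are functions $c_1,\dots,c_d$ from $X$ to the set of colors such that every edge $uv$ of $G[X]$ satisfies
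\[
\varphi(u)\in\{c_1(v),\dots,c_d(v)\}\quad\text{or}\quad\varphi(v)\in\{c_1(u),\dots,c_d(u)\}.
\]
In general this condition does not bound the chromatic number (see Example~2 in Section~\ref{sec:examples}). It does so when there is no good hole.

\begin{lemma}\label{lem:sparse}
For every $d\in\N$, every $d$-sparse set is small.
\end{lemma}

\begin{proof}
Suppose not, and choose a large $d$-sparse set $X$ with $d$ minimum. As $X$ spans an edge, $d\ge1$. Every fiber $c_j^{-1}(a)$ is small. Indeed, once the vertices of color $a$ are deleted from it, the function $c_j$ is no longer needed, so what remains is $(d-1)$-sparse. By Observation~\ref{obs:ultra}\eqref{it:bound}, there is a finite $k$ such that all fibers of $c_1,\dots,c_d$ are $k$-colorable. For each $j$, let $f_j\colon X\to\{1,\dots,k\}$ be a function that properly colors each fiber of $c_j$.

Let $(B,Y,C)$ be a cover contained in $X$. After shrinking $C$, we may assume that $f_1,\dots,f_d$ are constant on $C$. Then $c_j(u)\ne c_j(v)$ for every edge $uv$ of $G[C]$ and every $j$. Orient each edge of $G[C]$ in the direction in which $\varphi$ increases, and label it with the set of indices $j$ such that $c_j$ increases along it. There are at most $2^d$ labels, and $\chi(C)$ is at most the product of the chromatic numbers of the corresponding spanning subgraphs. So one of these subgraphs has infinite chromatic number. By Theorem~\ref{th:gr}, $G[C]$ has a path $P$, of any prescribed finite order, on which each of $\varphi,c_1,\dots,c_d$ is strictly monotone.

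Every vertex $w\in X$ has at most $2d$ neighbors on $P$. Indeed, for each $j$, at most one vertex $v$ of $P$ satisfies $\varphi(v)=c_j(w)$ and at most one satisfies $c_j(v)=\varphi(w)$. In particular $G[V(P)]$ has no $K_{2d+1,2d+1}$ subgraph. Taking $P$ long enough, Theorem~\ref{th:grs} gives an induced path $Q$ of order $4ds$ in $G[V(P)]$. This path is rainbow.

Let $y,y'\in Y$ be neighbors of the first and of the last vertex of $Q$, possibly with $y=y'$. Mark the vertices of $Q$ that are adjacent to $y$ or $y'$. At most $4d$ vertices are marked, including both ends. Hence $Q$ has a subpath of order at least $s$ whose ends are marked and whose interior has no marked vertex. Observation~\ref{obs:close}, with $D=B\cup\{y,y'\}$, places this subpath in a hole. That hole is good, a contradiction.
\end{proof}

We deduce a condition under which an arbitrary union of small sets is small.

\begin{lemma}\label{lem:union}
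Let $X$ be the union of a family $(R_a)_{a\in A}$ of small sets, where $A\subseteq V(G)$, and let $d\in\N$. Suppose that for every $a\in A$, each vertex of $R_a$ sees at most $d$ colors in $X\setminus R_a$. Then $X$ is small.
\end{lemma}

\begin{proof}
Order $A$ linearly and let $W_a=R_a\setminus\bigcup_{b<a}R_b$. By Observation~\ref{obs:ultra}\eqref{it:bound}, there is a finite $k$ such that every $W_a$ is $k$-colorable. So $X$ can be partitioned into sets $X_1,\dots,X_k$, each meeting every $W_a$ in a stable set. An edge of $G[X_i]$ joins some $v\in W_a$ to some $u\in W_b$ with $a<b$. Then $u\notin R_a$, so $\varphi(u)$ is one of the at most $d$ colors that $v$ sees in $X\setminus R_a$. Thus each $X_i$ is $d$-sparse, and is small by Lemma~\ref{lem:sparse}.
\end{proof}

\subsection{Recording the chords}\label{sec:chords}

Our next goal is a rainbow path that starts in the middle set of a cover and stays attached to a large set.

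\begin{lemma}\label{lem:stem}
Let $(B,Y,C)$ be a cover. There is a rainbow induced path $q_1\dots q_s$, with $q_1\in Y$ and $q_2,\dots,q_s\in C$, such that $q_s$ has a neighbor in some large connected set $K\subseteq C\setminus N[\{q_1,\dots,q_{s-1}\}]$.
\end{lemma}

\begin{proof}
A \emph{stem} is a rainbow induced path $q_1\dots q_j$, where $0\le j\le s$, whose first vertex is in $Y$ and whose other vertices are in $C$. The empty path is a stem. For a non-empty stem $Q=q_1\dots q_j$ we define a set $K(Q)$. If $j<s$, let $K(Q)=\{q_j\}$. If $j=s$, let $K(Q)$ be the component containing $q_s$ in the subgraph induced by
\[
\{q_s\}\cup\bigl(C\setminus N[\{q_1,\dots,q_{s-1}\}]\bigr).
\]
If some stem $Q$ of order $s$ has $K(Q)$ large, then any large component $K$ of $K(Q)\setminus\{q_s\}$ is as required. So assume that all sets $K(Q)$ are small.

For a stem $Q$, let $R(Q)$ be the union of the sets $K(Q')\cap C$ over all non-empty stems $Q'$ that have $Q$ as an initial segment, including $Q$ itself. We show that $R(Q)$ is small, by downward induction on the order $j$ of $Q$. This gives a contradiction: every vertex of $C$ ends a stem of order $2$, so $R(Q)=C$ when $Q$ is empty.

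For $j=s$ we have $R(Q)=K(Q)$. Let $j<s$, and let $A$ be the set of vertices $a$ such that $Qa$ is a stem. For $a\in A$ the set $R_a=R(Qa)\setminus N[V(Q)]$ is small by induction. Let $X=\bigcup_{a\in A}R_a$. Since $R(Q)\subseteq X\cup N[V(Q)]$, it is enough to prove that $X$ is small.

Let $a\in A$ and $v\in R_a$. Fix a stem $Q'=q_1\dots q_\ell$ with initial segment $Qa$ such that $v\in K(Q')$. Consider a neighbor $w\in X$ of $v$ whose color does not appear on $Q'$. We claim that $w\in R_a$.
\begin{itemize}
\item Suppose that $w$ has a neighbor $q_i$ on $Q'$ with $i<s$, and take $i$ minimum. As $w\in X$ has no neighbor on $Q$, we have $i\ge j+1$. Then $q_1\dots q_iw$ is a stem with initial segment $Qa$, so $w\in R_a$.
\item Otherwise $\ell=s$, because $\ell<s$ would imply $v=q_\ell$. Now $w$ belongs to $C\setminus N[\{q_1,\dots,q_{s-1}\}]$ and is adjacent to $v\in K(Q')$. So $w\in K(Q')$, and again $w\in R_a$.
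\end{itemize}
Hence $v$ sees at most $s$ colors in $X\setminus R_a$, and $X$ is small by Lemma~\ref{lem:union}.
\end{proof}

Each attempt to close this path through $Y$ must create a chord.

\begin{lemma}\label{lem:chord}
Let $(B,Y,C)$ be a cover. There are a set $S\subseteq C$ of size $s-2$ and a large set $K\subseteq C$ such that every vertex of $Y$ with a neighbor in $K$ has a neighbor in $S$.
\end{lemma}

\begin{proof}
Take $q_1\dots q_s$ and $K$ from Lemma~\ref{lem:stem}, and let $S=\{q_2,\dots,q_{s-1}\}$. Suppose that $y\in Y$ has a neighbor in $K$ and none in $S$. Then $y\ne q_1$, and Observation~\ref{obs:close} with $D=K\cup\{y\}\cup B$ gives a good hole, a contradiction.
\end{proof}

We say that a set $Y$ \emph{richly dominates} a set $C$ if every vertex of $C$ sees infinitely many colors in $Y$. We say that $Y$ is \emph{rich over} $C$ if it richly dominates some large subset of $C$. A cover $(B,Y,C)$ is \emph{rich} if $Y$ richly dominates $C$.

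\begin{observation}\label{obs:rich}\mbox{}
\begin{enumerate}
\item\label{it:split} If $Y_1\cup\dots\cup Y_k$ is rich over $C$, with $k$ finite, then some $Y_i$ is rich over $C$.
\item\label{it:poor} If $Y$ is not rich over $C$, then for some finite $d$, the vertices of $C$ that see more than $d$ colors in $Y$ form a small set.
\end{enumerate}
\end{observation}

\begin{proof}
For \eqref{it:split}, take a large subset of $C$ that is richly dominated by the union, and assign each of its vertices to a set $Y_i$ in which it sees the most colors. One of the $k$ resulting parts is large. For \eqref{it:poor}, let $C_t$ be the set of vertices of $C$ that see more than $t$ colors in $Y$. If $C_t$ is large for all finite $t$, then Observation~\ref{obs:ultra}\eqref{it:spill} gives an infinite $t$ with $\chi(C_t)\ge t$, so $Y$ is rich over $C$.
\end{proof}

The next two lemmas both use the fact that the chords in Lemma~\ref{lem:chord} can land at only $s-2$ positions.

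\begin{lemma}\label{lem:rich}
Every large set contains a rich cover.
\end{lemma}

\begin{proof}
Suppose that a large set $X$ contains no rich cover. We first show that every large subset of $X$ contains a cover whose middle set is monochromatic. Take any cover $(B,Y,C)$ in this subset. As $Y$ is not rich over $C$, we may delete a small set from $C$ so that each remaining vertex sees at most $d$ colors in $Y$, with $d$ finite. Now take $S$ and $K$ from Lemma~\ref{lem:chord}. The vertices of $Y$ with a neighbor in $K$ all have a neighbor in $S$, so they use at most $ds$ colors in total. For one of these colors, the vertices of $K$ that see it in $Y$ form a large set. This gives the required cover.

Next we show that for every finite $t\ge1$, the set $X$ contains a cover $(B,Y,C)$ such that $Y$ uses exactly $t$ colors and every vertex of $C$ sees all of them in $Y$. The case $t=1$ was just proved. Given such a cover for $t$, delete from $C$ the vertices having one of these $t$ colors. In what remains, take a cover $(B',Y',C')$ with $Y'$ monochromatic. As $B'\subseteq C$, some $y\in Y$ has a neighbor in $B'$. Then
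\[
\bigl(B\cup\{y\}\cup B',\ (Y\setminus\{y\})\cup Y',\ C'\setminus N(y)\bigr)
\]
is a cover with the required property for $t+1$.

So for every finite $t$ there are disjoint sets $B,Y,C\subseteq X$, satisfying the first three conditions in the definition of a cover, such that $\chi(C)\ge t$ and every vertex of $C$ sees at least $t$ colors in $Y$. By Observation~\ref{obs:ultra}\eqref{it:spill} the same holds for some infinite $t$. This gives a rich cover in $X$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:local}
Let $(B,Y,C)$ be a rich cover. There is a large set $C'\subseteq C$ such that $Y\cap N(v)$ is rich over $C$ for every $v\in C'$.
\end{lemma}

\begin{proof}
Let $C_t$ be the set of vertices $v\in C$ for which there is a subset of $C$, of chromatic number at least $t$, whose vertices each see at least $t$ colors in $Y\cap N(v)$.

We claim that $C\setminus C_t$ is small for every finite $t$. Otherwise apply Lemma~\ref{lem:chord} to the cover $(B,Y,C\setminus C_t)$, obtaining $S$ and $K$. The union of the sets $Y\cap N(v)$ with $v\in S$ richly dominates $K$. By Observation~\ref{obs:rich}\eqref{it:split}, $Y\cap N(v)$ is rich over $K$ for some $v\in S$. Then $v\in C_t$, contrary to $S\subseteq C\setminus C_t$.

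Hence $\chi(C_t)\ge t$ for every finite $t$, and thus for some infinite $t$. We take $C'=C_t$ for this value.
\end{proof}

An \emph{$h$-cone} is a rich cover $(X,Y,C)$ in which $X$ is a clique on $h$ vertices and is complete to $Y$.

\begin{corollary}\label{cor:cone}
Every large set contains a $1$-cone.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:rich} and~\ref{lem:local}, the set contains a rich cover $(B,Y,C)$ and a vertex $v\in C$ such that $Y\cap N(v)$ richly dominates a large set $K\subseteq C$. Take $(\{v\},Y\cap N(v),K\setminus N[\{v\}])$.
\end{proof}

\subsection{Multicovers}\label{sec:multi}

A \emph{multicover} consists of a finite index set $I$, a large set $C$, and a $1$-cone $(\{x_i\},Y_i,C)$ for each $i\in I$, such that for all distinct $i,j\in I$ we have $\varphi(x_i)\ne\varphi(x_j)$ and $x_i$ has no neighbor in $\{x_j\}\cup Y_j$. In particular the sets $Y_i$ are pairwise disjoint. The \emph{size} of the multicover is $|I|$, and its \emph{width} is $\omega(\bigcup_{i\in I}Y_i)$.

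A \emph{refinement} is a multicover obtained by replacing $I$, $C$ and the sets $Y_i$ by subsets. Suppose that some $Y_i$ is written as a union of finitely many sets. By Observation~\ref{obs:rich}\eqref{it:split}, there is a refinement of the same size in which $Y_i$ is replaced by one of them.

\begin{lemma}\label{lem:multi}
There is $m_0\in\N$ such that no multicover has size $m_0$.
\end{lemma}

\begin{proof}
Suppose not, and let $k$ be least such that there are multicovers of every size with width at most $k$. Then $1\le k\le\kappa$, and there is a finite $b\ge1$ such that no multicover of size $b$ has width less than $k$. Take a multicover of size $(2b\kappa)^ss$ and width at most $k$. Since $\chi(Y_i)\le\tau$, we may refine it so that every $Y_i$ is stable.

We repeat the following step $s$ times. Its input is a refinement $(I,C,(Y_i))$ of size $2b\kappa p$ and a finite set $F$ of colors. Its output is a further refinement $(I',C',(Y'_i))$ of size $p$, a vertex $a\in C$, and a neighbor $y_i\in Y_i$ of $a$ for each $i\in I'$, such that the set
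\[
T=\{a\}\cup\{y_i:i\in I'\}
\]
is rainbow, has no color in $F$, and is anticomplete to $C'\cup\bigcup_{i\in I'}Y'_i$.

To perform the step, choose a clique $A\subseteq C$ on $\kappa$ vertices with no color in $F$. Each vertex of each $Y_i$ has a non-neighbor in $A$. So we can refine to sets $Y_i'$ and $C'$ such that, for each $i$, some vertex of $A$ has no neighbor in $Y_i'$. Keep $2bp$ indices for which this is the same vertex $a$. Since $a$ sees infinitely many colors in each of the input sets $Y_i$, we can choose neighbors $y_i\in Y_i$ of $a$ whose colors are distinct and avoid $F\cup\{\varphi(a)\}$. Delete from $C'$ the closed neighborhoods of $a$ and of all the $y_i$. Note that $y_i\notin Y_i'$, as $y_i$ is adjacent to $a$. Also $y_i$ has no neighbor in $Y_i'$, as $Y_i$ is stable.

Refine further so that for all $i\ne j$, the vertex $y_i$ is complete or anticomplete to $Y_j'$. In the first case draw an arc from $i$ to $j$. If some $i$ had $b$ out-neighbors, they would index a multicover of size $b$ and width less than $k$. So all out-degrees are less than $b$, and the underlying graph of this digraph is $(2b-1)$-colorable. Let $I'$ be a set of $p$ indices spanning no arc. This completes the step.

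In each step, let $F$ consist of the colors of all vertices $x_i$ and of all earlier sets $T$. After $s$ steps, exactly $s$ indices remain, and we rename them $1,\dots,s$. Write $a^\ell$ and $y_i^\ell$ for the vertices chosen in step $\ell$. The sets $T$ of different steps are anticomplete to each other. With indices taken modulo $s$, the paths
\[
x_\ell\; y_\ell^\ell\; a^\ell\; y_{\ell+1}^\ell\; x_{\ell+1}\qquad(1\le\ell\le s)
\]
therefore form a rainbow cycle whose only possible chords are the edges $y_\ell^\ell y_{\ell+1}^\ell$. Whenever such a chord is present, delete $a^\ell$. The result is a rainbow hole on at least $3s$ vertices, a contradiction.
\end{proof}

\subsection{Coloring the pairs}\label{sec:pairs}

There is no $\kappa$-cone, since it would contain a clique on $\kappa+1$ vertices. So by Corollary~\ref{cor:cone} we can fix $h\ge1$ such that every large set contains an $h$-cone, while some large set $C_0$ contains no $(h+1)$-cone. The rest of the proof takes place inside $C_0$.

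\begin{observation}\label{obs:max}
If $Y\subseteq C_0$ is complete to a clique $X\subseteq C_0$ on $h+1$ vertices, then $Y$ is not rich over $C_0$.
\end{observation}

\begin{proof}
If $Y$ richly dominates a large set $C\subseteq C_0$, then $(X,Y,C\setminus N[X])$ is an $(h+1)$-cone contained in $C_0$.
\end{proof}

We now construct nested $h$-cones. The \emph{type} of a pair of cones records a position in the later clique that has no neighbor in the earlier middle set. Type $0$ is used when no such position can be arranged.

\begin{lemma}\label{lem:nest}
For every $m\in\N$ there are large sets $C_0\supseteq C_1\supseteq\dots\supseteq C_m$, cliques $X_j=\{x_j^1,\dots,x_j^h\}$ for $1\le j\le m$, and sets $Y_i=Y_i^i\supseteq Y_i^{i+1}\supseteq\dots\supseteq Y_i^m$ for $1\le i\le m$, with the following properties.
\begin{enumerate}
\item\label{it:cone} For all $i\le j$, the triple $(X_i,Y_i^j,C_j)$ is an $h$-cone.
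\item\label{it:inside} For all $j$, we have $X_j\cup Y_j\subseteq C_{j-1}$, and no color of $X_j$ appears in $X_1\cup\dots\cup X_{j-1}$.
\item\label{it:type} Each pair $i<j$ has a type $a\in\{0,\dots,h\}$. If $a\ge1$, then $x_j^a$ has no neighbor in $Y_i^j$. If $a=0$, then, writing $Z_{i,j}=Y_i^{j-1}\setminus Y_i^j$,
\begin{enumerate}
\item\label{it:complete} $X_j$ is complete to $Y_i^j$,
\item\label{it:few} every vertex of $C_j$ sees finitely many colors in $Z_{i,j}$, and
\item\label{it:many} every vertex of $Y_j$ sees infinitely many colors in $Z_{i,j}$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the construction has been carried out up to $j-1$. Delete from $C_{j-1}$ the vertices whose color appears in $X_1\cup\dots\cup X_{j-1}$. Then apply Lemma~\ref{lem:local} successively for $i=1,\dots,j-1$, each time to the cover formed by $X_i$, $Y_i^{j-1}$ and the current large set. We obtain a large set $C'\subseteq C_{j-1}$ such that
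\begin{equation}\label{eq:local}
Y_i^{j-1}\cap N(v)\text{ is rich over $C_0$, for all $v\in C'$ and all $i<j$.}\tag{$\ast$}
\end{equation}
Choose an $h$-cone $(X_j,Y_j,C)$ contained in $C'$. We treat $i=1,\dots,j-1$ in turn, shrinking $C$ as we go.

Suppose first that for some $a\in\{1,\dots,h\}$ the set $Y_i^{j-1}\setminus N(x_j^a)$ is rich over $C$. Call this set $Y_i^j$, replace $C$ by a large subset that it richly dominates, and give type $a$ to the pair $i<j$.

Otherwise give the pair type $0$, and let $Y_i^j$ be the set of vertices of $Y_i^{j-1}$ that are complete to $X_j$. Then $Z_{i,j}$ is the union of the $h$ sets just considered, so it is not rich over $C$ by Observation~\ref{obs:rich}\eqref{it:split}. By Observation~\ref{obs:rich}\eqref{it:poor}, we can delete a small set from $C$ so that each remaining vertex sees finitely many colors in $Z_{i,j}$. As $Y_i^{j-1}$ richly dominates $C$, so does $Y_i^j$.

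Let $C_j$ be the final set $C$. Only \eqref{it:many} remains to be checked. Let $i<j$ have type $0$ and let $v\in Y_j$. The set $Y_i^j\cap N(v)$ is complete to the clique $X_j\cup\{v\}$, so it is not rich over $C_0$ by Observation~\ref{obs:max}. By \eqref{eq:local} and Observation~\ref{obs:rich}\eqref{it:split}, the set $Z_{i,j}\cap N(v)$ is rich over $C_0$. In particular it uses infinitely many colors.
\end{proof}

\subsection{Concluding the proof}\label{sec:end}

Let $m_0$ be given by Lemma~\ref{lem:multi}, and apply Lemma~\ref{lem:nest} with $m\in\N$ sufficiently large. By Ramsey's theorem there is a set $I\subseteq\{1,\dots,m\}$ of size $\max(m_0,s+1)$ in which all pairs have the same type $a$.

\medskip

\noindent\textbf{Case $a\ge1$.} For each $i\in I$, the triple $(\{x_i^a\},Y_i^m,C_m)$ is a $1$-cone. Let $i<j$ be in $I$. The vertex $x_j^a$ has no neighbor in $Y_i^m$, by the definition of the type. The vertex $x_i^a$ has no neighbor in $\{x_j^a\}\cup Y_j^m$, since this set lies in $C_i$. Moreover $x_i^a$ and $x_j^a$ have different colors. So any $m_0$ of these cones form a multicover, contrary to Lemma~\ref{lem:multi}.

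\medskip

\noindent\textbf{Case $a=0$.} Here the cliques and the middle sets form a half-graph: for $i,j\in I$, the clique $X_j$ is complete to $Y_i^m$ if $i\le j$, and anticomplete to it if $i>j$. Choose $i_1<\dots<i_{s+1}$ in $I$, and vertices $x\in X_{i_1}$ and $x'\in X_{i_{s+1}}$. For $1\le k\le s$, write $Z_k=Z_{i_k,i_{k+1}}$, and note that $Z_k\subseteq Y_{i_k}$.

Take any $z_{s+1}\in Y_{i_{s+1}}$. We choose $z_k\in Z_k$ for $k=s,s-1,\dots,1$ so that
\begin{itemize}
\item $z_k$ is adjacent to $z_{k+1}$, and its color differs from those of $z_{k+1},\dots,z_{s+1}$, and
\item if $k<s$, then $z_k$ is adjacent to none of $z_{k+2},\dots,z_{s+1},x'$.
\end{itemize}
To see that this is possible, note that $z_{k+1}\in Y_{i_{k+1}}$ sees infinitely many colors in $Z_k$, by Lemma~\ref{lem:nest}\eqref{it:many}. If $k<s$, the vertices $z_{k+2},\dots,z_{s+1},x'$ lie in $C_{i_{k+1}}$, so each of them sees finitely many colors in $Z_k$, by Lemma~\ref{lem:nest}\eqref{it:few}. Thus both conditions are met by avoiding finitely many colors. The path $Q=z_1\dots z_s$ is then rainbow and induced.

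It remains to close $Q$. The set $Y=Y_{i_1}^m$ is rich over $C_0$ and is complete to each of $X_{i_1},\dots,X_{i_{s+1}}$. For $2\le k\le s-1$, the set $Y\cap N(z_k)$ is complete to the clique $X_{i_k}\cup\{z_k\}$, so it is not rich over $C_0$ by Observation~\ref{obs:max}. By Observation~\ref{obs:rich}\eqref{it:split}, the union of these sets is not all of $Y$. Hence some $y\in Y$ has no neighbor in the interior of $Q$.

Let $D=\{x,y,x',z_{s+1}\}$. This set is connected, since $xy$, $yx'$ and $x'z_{s+1}$ are edges. It contains the neighbor $x$ of $z_1$ and the neighbor $z_{s+1}$ of $z_s$.

The set $D$ is disjoint from $Q$. Indeed, $x$ and $y$ lie neither in $Z_1$, which contains $z_1$, nor in $C_{i_1}$, which contains $z_2,\dots,z_s$. The vertices $x'$ and $z_{s+1}$ lie in $C_{i_s}$, which is disjoint from $Y_{i_1},\dots,Y_{i_s}$.

Finally, $D$ is anticomplete to the interior of $Q$. For $x$ this holds because the interior lies in $C_{i_1}$, and for the other three vertices it holds by our choices. By Observation~\ref{obs:close}, $Q$ lies in a hole, and this hole is good.

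\medskip

Both cases are impossible, which proves Theorem~\ref{th:main}.\qed

\section{Partitions and examples}\label{sec:examples}

\begin{proof}[Proof of Corollary~\ref{cor:parts}]
Let $c_0$ be the constant of Theorem~\ref{th:main} for $\kappa$ and $s$, and let $c=rc_0$. Color each part properly with $1,\dots,r$, and let $V_i$ be the set of all vertices that receive $i$. Some $V_i$ has $\chi(V_i)>c_0$. The given partition restricts to a proper coloring of $G[V_i]$, to which we apply Theorem~\ref{th:main}.
\end{proof}

Two classical constructions show that the conclusion of Theorem~\ref{th:main} cannot be extended to the whole hole, even in triangle-free graphs.

\medskip

\noindent\textbf{Example 1.} By a theorem of Erd\H{o}s \cite{Erd59}, for all $k$ and $g$ there is a graph with chromatic number exactly $k$ and girth at least $g$. Color it with $k$ colors. A rainbow subpath of a hole then contains at most a fraction $k/g$ of its vertices. So we cannot ask for a rainbow hole, nor for a rainbow subpath covering a fixed positive proportion of a hole.

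\medskip

\noindent\textbf{Example 2.} The \emph{shift graph of triples} has as vertices the triples $(a,b,c)$ with $1\le a<b<c\le n$, and its edges join $(a,b,c)$ to $(b,c,d)$. By Ramsey's theorem its chromatic number tends to infinity with $n$. Give $(a,b,c)$ the color $b$. Its neighbors then have color $a$ or $c$, so the vertex set is $2$-sparse. On any cycle, the two neighbors of a vertex of minimum color have the same color. Hence the graph is triangle-free, and every hole has three consecutive vertices that are not rainbow. So ``some $s$ consecutive vertices'' cannot be replaced by ``any $s$ consecutive vertices'', even for $s=3$.

\section{Open problems}\label{sec:open}

Our proof gives no control on the length of the hole, because the holes used in Lemmas~\ref{lem:sparse} and~\ref{lem:chord} are closed through arbitrary connected sets. In view of \cite{CSSS20,SS19}, it is natural to ask the following.

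\begin{question}
Can the hole in Theorem~\ref{th:main} be required to be odd? Can it be required to have a prescribed length modulo a fixed integer?
\end{question}

Since we argue in an ultraproduct, we also obtain no explicit value of $c$. For rainbow induced paths in triangle-free graphs, chromatic number $k$ is known to force order $(\log k)^{1/2-o(1)}$ \cite{AGM26}.

\begin{question}
Does every colored triangle-free graph of large chromatic number $k$ have a hole with a rainbow subpath of order $(\log k)^{\Omega(1)}$?
\end{question}

\end{document}
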